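\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dc}{\delta_{\mathrm{c}}}
\newcommand{\mc}{\mu_{\mathrm{c}}}

\begin{document}

\title{A Short Proof of Semi-Global Exact Prescribed-Time Stabilization by Bounded Linear Time-Varying Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Xie and Zhou on semi-global exact prescribed-time stabilization of linear systems with saturated inputs.
Their controller is built from two nested parametric Lyapunov equations (PLEs), and their proof depends on the asymptotics of the solutions in Luenberger and Jordan coordinates.
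We show that these asymptotics are unnecessary.
A single trace computation gives the required two-sided Lyapunov inequality for all values of the parameter, with the explicit constant $2n$, where $n$ is the order of the system.
The stabilization theorem is recovered with the same controller, domain of attraction and settling-time threshold, together with all six properties of the nested PLEs.
An example illustrates the constants.
\end{abstract}

\section{Introduction}

Prescribed-time control seeks a feedback that brings the state to the origin at an instant chosen by the designer.
A common way to achieve this is to let the feedback gain grow without bound as that instant approaches \cite{song17}.
If the actuators saturate, the gain must also start low enough for large initial states to be recovered.

The parametric Lyapunov equation (PLE), developed for low gain design in \cite{zdl08,zld09}, provides a one-parameter family of gains that can serve both purposes.
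Zhou \cite{zhou20a,zhou20b} used it for prescribed-time stabilization by bounded controls, obtaining a semi-global result for controllable systems whose poles are all purely imaginary.
Recently, Xie and Zhou \cite{xz26} covered all controllable systems with poles in the closed left-half plane.
Their gain is formed from the difference $P=Y-X$ of the solutions to two nested PLEs with parameter $\gamma$.

Most of the proof in \cite{xz26} is spent on a lower bound for $A^{\T}P+PA-PBB^{\T}P$ and on the growth of $P$.
To obtain them, rescaled limits of $X$, $Y$ and $P$ are computed twice: in Luenberger coordinates as $\gamma\to\infty$, and block by block in Jordan coordinates as $\gamma\downarrow0$ \cite[Lemmas 4 and 5]{xz26}.
The proof also draws on Riccati equation theory, an earlier estimate of $\mathrm{d}X/\mathrm{d}\gamma$, and a general test for exact finite-time stability.

In this paper, we prove both theorems of \cite{xz26} without any of these tools.
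There are two main observations.
First, the matrix $Q=PBB^{\T}P-A^{\T}P-PA$ is positive definite and satisfies
\[
\tr(P^{-1}Q)=2n\gamma-2\tr(A),
\]
which gives the lower bound at once.
Second, the stabilization theorem does not need the growth rates of $P$, because the bounds on $\mathrm{d}P/\mathrm{d}\gamma$ already contain enough information.
The exact rates are nevertheless recovered, by a short argument that uses no canonical form.

The construction and the theorems are due to Xie and Zhou.
We also keep the elementary parts of their argument, and prove them here: the pole computation, the Riccati identity for $P$, the comparison and determinant arguments for $\mathrm{d}P/\mathrm{d}\gamma$, and the Lyapunov function with its saturation estimate.
Trace bounds relative to $P$, and estimates of $A$ in the norm defined by $P$, are familiar devices for the single PLE; see, for example, \cite{zld09,zhou20a}.
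The trace bound is applied to $PBB^{\T}P$ and $\mathrm{d}P/\mathrm{d}\gamma$ in \cite{xz26}, but not to $Q$.
Eigenvalue and derivative bounds for the single PLE are studied in \cite{lzc,lz26}.

\textbf{Notation:}
We write $\|\cdot\|$ for the 2-norm and $\|\cdot\|_{\mathrm{F}}$ for the Frobenius norm.
The eigenvalues of $A$ are $\lambda_i(A)$, and $\phi(A)$ is the least of their real parts.
The extreme eigenvalues of a symmetric matrix are $\lambda_{\min}$ and $\lambda_{\max}$.
A prime denotes $\mathrm{d}/\mathrm{d}\gamma$, and a dot denotes $\mathrm{d}/\mathrm{d}t$.
The saturation $\sigma$ replaces each component $s$ of a vector by $\operatorname{sign}(s)\min\{|s|,1\}$.

\section{Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

We use the same stability notion as \cite{xz26}.

\begin{definition}
A system $\dot{x}=g(t,x)$, $t\in[0,T)$, with $g(t,0)=0$ is exact $T$-finite-time stable (exact $T$-FTS), with $\mathit{\Omega}$ in its domain of attraction, if the origin is Lyapunov stable, every solution with $x(0)\in\mathit{\Omega}$ tends to zero as $t\uparrow T$, and no solution with $x(0)\neq0$ vanishes before $T$.
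\end{definition}

The plant is
\begin{equation}
\dot{x}=Ax+Bu,\quad x\in\mathbf{R}^{n},\ u\in\mathbf{R}^{m}. \label{system}
\end{equation}

\begin{problem}\label{prob1}
Given a bounded set $\mathit{\Omega}\subset\mathbf{R}^{n}$ and a time $T>0$, find $U(t,x)$ such that \eqref{system} with $u=\sigma(U(t,x))$ is exact $T$-FTS with $\mathit{\Omega}$ in its domain of attraction.
\end{problem}

\subsection{An Assumption and Two Matrix Facts}

\begin{assumption}\label{ass1}
The pair $(A,B)$ is controllable, and no eigenvalue of $A$ has positive real part.
\end{assumption}

This is the classical condition under which every state can be steered to zero by a bounded control \cite{sb80}.
We denote by $\mc$ the controllability index, that is, the least integer for which $[B\ AB\ \cdots\ A^{\mc-1}B]$ has rank $n$.
The following standard facts are proved in Appendix A.

\begin{lemma}\label{lm1}
Let $M,N,P\in\mathbf{R}^{n\times n}$.
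\begin{enumerate}
\item[(a)] If $M$ is Hurwitz, then $M^{\T}Z+ZM=-N$ has the unique solution $Z=\int_0^\infty \mathrm{e}^{M^{\T}t}N\mathrm{e}^{Mt}\,\mathrm{d}t$.
We have $Z>0$ if $N>0$, and also if $N=BB^{\T}$ with $(M^{\T},B)$ controllable.
\item[(b)] If $P>0$ and $N\ge0$, then $N\le\tr(P^{-1}N)P$.
\end{enumerate}
\end{lemma}

\subsection{Existing Solution}

The design in \cite{zhou20a} uses the single PLE $A^{\T}P_0+P_0A-P_0BB^{\T}P_0=-\gamma P_0$.
A positive definite solution exists only for $\gamma>-2\phi(A)$, so a stable pole prevents $\gamma$ from being small.
Xie and Zhou \cite{xz26} instead solve, one after the other,
\begin{gather}
A^{\T}X+XA+XBB^{\T}X=\gamma X, \label{ple0}\\
(A+BB^{\T}X)^{\T}Y+Y(A+BB^{\T}X)-YBB^{\T}Y=-\gamma Y, \label{ple1}
\end{gather}
and use the matrix $P=P(\gamma)=Y-X$.

\section{Main Result}

\subsection{Properties of the Nested PLEs}

The next statement is \cite[Theorem 1]{xz26}, with the unspecified constant in Item 4 replaced by $2n$.

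\begin{theorem}\label{theoP}
Under Assumption \ref{ass1}, the following statements hold, where $\gamma$ ranges over $(0,\infty)$.
\begin{enumerate}
\item Equations \eqref{ple0} and \eqref{ple1} have unique positive definite solutions $X$ and $Y$.
The matrix $P=Y-X$ is rational in $\gamma$, and
\begin{equation}
\lambda_i(A-BB^{\T}P)=\lambda_i(A)-2\gamma,\quad i=1,\ldots,n. \label{poles}
\end{equation}
\item $P>0$.
\item $\tr(B^{\T}PB)=2n\gamma$.
\item $-2n(\gamma-\phi(A))P\le A^{\T}P+PA-PBB^{\T}P\le-\gamma P$.
\item The following limits exist, and are finite and positive:
\[
c_1=\lim_{\gamma\to\infty}\frac{\lambda_{\max}(P)}{\gamma^{2\mc-1}},\qquad
c_2=\lim_{\gamma\downarrow0}\frac{\lambda_{\max}(P)}{\gamma}.
\]
\item Let $H=2n\gamma P^{-\frac12}P'P^{-\frac12}$.
Then $\dc=\sup_{\gamma>0}\lambda_{\max}(H)$ is finite, and
\begin{equation}
P<2n\gamma P'\le f(\gamma)P\le\dc P, \label{dP}
\end{equation}
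where $f(\gamma)=\min\{\dc,\overline{\delta}_{\mathrm{c}}\}$ and
\[
\overline{\delta}_{\mathrm{c}}=\frac{\tr(H)}{n}+\sqrt{\frac{n-1}{n}\left(\tr(H^2)-\frac{(\tr(H))^2}{n}\right)}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix B.
We note that Items 2 and 3, together with Lemma \ref{lm1}(b), give
\begin{equation}
PBB^{\T}P\le2n\gamma P. \label{PBBP}
\end{equation}
Throughout, we write $Q=PBB^{\T}P-A^{\T}P-PA$, so that Item 4 reads
\begin{equation}
\gamma P\le Q\le2n(\gamma-\phi(A))P. \label{Qbound}
\end{equation}

\subsection{Solution to Problem \ref{prob1}}

Let $\mathscr{E}(\gamma)=\{x\in\mathbf{R}^n\mid 2n\gamma x^{\T}P(\gamma)x\le4\}$.
We now prove the stabilization theorem \cite[Theorem 2]{xz26}.

\begin{theorem}\label{theostate}
Let Assumption \ref{ass1} hold and let $\mathit{\Omega}$ be bounded.
Then $\mathit{\Omega}\subseteq\mathscr{E}(\gamma_0)$ for some $\gamma_0>0$.
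For every such $\gamma_0$, every $\eta\ge0$ and every
\begin{equation}
T>\frac{2n+\dc}{2n\gamma_0}, \label{defT}
\end{equation}
Problem \ref{prob1} is solved by
\begin{equation}
U(t,x)=-\left(\frac12+\eta\right)B^{\T}P(\gamma(t))x,\quad \gamma(t)=\frac{T\gamma_0}{T-t}. \label{control}
\end{equation}
In addition, there are constants $\alpha_1,\ldots,\alpha_5>0$ such that, for all $x(0)\in\mathscr{E}(\gamma_0)$ and $t\in[0,T)$,
\begin{gather}
\alpha_1(T-t)^{\alpha_3}\|x(0)\|\le\|x(t)\|\le\alpha_2(T-t)^{\alpha_4}\|x(0)\|, \label{xle}\\
\|u(t)\|\le\alpha_5(T-t)^{\alpha_4}\|x(0)\|. \label{ule}
\end{gather}
\end{theorem}

\begin{proof}
Put $S=2n\gamma P$ and $d=1+\dc/(2n)$. By \eqref{dP},
\begin{equation}
0\le\gamma S'\le dS. \label{dS}
\end{equation}
Since $P'>0$, we have $S(\gamma)\le2n\gamma P(1)$ for $\gamma\le1$.
Hence $\mathit{\Omega}\subseteq\mathscr{E}(\gamma_0)$ for all small $\gamma_0$.

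The closed-loop vector field is continuous, and is globally Lipschitz in $x$ on each compact subinterval of $[0,T)$.
Solutions therefore exist on $[0,T)$ and are unique in both time directions.
In particular, a nonzero solution never vanishes (see also \cite{kuang26} for this route to exactness).

Let $0\neq x(0)\in\mathscr{E}(\gamma_0)$, and set
\[
V=x^{\T}Sx,\quad y=B^{\T}Px,\quad w=2y^{\T}\sigma\left((\tfrac12+\eta)y\right)-\|y\|^2.
\]
As $\dot\gamma/\gamma=1/(T-t)$, differentiation along the solution gives
\begin{equation}
\frac{\dot V}{V}=\frac{1}{T-t}\,\frac{\gamma x^{\T}S'x}{x^{\T}Sx}-\frac{x^{\T}Qx+w}{x^{\T}Px}. \label{dV}
\end{equation}
By \eqref{PBBP}, $\|y\|^2\le V$.
Whenever $V\le4$, we thus have $|y_i|\le2$, so that $\frac12y_i^2\le y_i\sigma((\frac12+\eta)y_i)\le(\frac12+\eta)y_i^2$, and
\[
0\le w\le2\eta\|y\|^2\le4n\eta\gamma\,x^{\T}Px.
\]
Substituting this, \eqref{Qbound} and \eqref{dS} into \eqref{dV} shows that, whenever $V\le4$,
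\begin{equation}
-\frac{b}{T-t}\le\frac{\dot V}{V}\le-\frac{a}{T-t}, \label{rate}
\end{equation}
where $b=2nT((1+2\eta)\gamma_0-\phi(A))>0$, and $a=T\gamma_0-d>0$ by \eqref{defT}.
Since $V(0)\le4$ and $\dot V<0$ when $V=4$, the bound $V\le4$ holds on all of $[0,T)$.

Let $\theta=1-t/T=\gamma_0/\gamma$.
Integrating \eqref{rate} gives $\theta^{b}V(0)\le V(t)\le\theta^{a}V(0)$.
By \eqref{dS}, $S$ is nondecreasing and $\gamma^{-d}S$ is nonincreasing, so
\[
s_1\|x\|^2\le V\le s_2\theta^{-d}\|x\|^2,
\]
where $s_1=\lambda_{\min}(S(\gamma_0))$ and $s_2=\lambda_{\max}(S(\gamma_0))$.
Consequently,
\begin{gather*}
\frac{s_1}{s_2}\theta^{b+d}\|x(0)\|^2\le\|x(t)\|^2\le\frac{s_2}{s_1}\theta^{a}\|x(0)\|^2,\\
\|u(t)\|^2\le(\tfrac12+\eta)^2V(t)\le(\tfrac12+\eta)^2s_2\theta^{a}\|x(0)\|^2.
\end{gather*}
These are \eqref{xle} and \eqref{ule} with $\alpha_3=(b+d)/2$ and $\alpha_4=a/2$, and they hold trivially if $x(0)=0$.
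As $\mathscr{E}(\gamma_0)$ is a neighborhood of the origin, \eqref{xle} gives Lyapunov stability as well as convergence at time $T$.
\end{proof}

\begin{remark}
Item 5 of Theorem \ref{theoP} is used neither above nor in the proofs of the other items.
A reader interested only in Theorem \ref{theostate} may skip its proof.
\end{remark}

\section{A Numerical Example}

The constants can be computed by hand for
\[
A=\begin{bmatrix}0&1\\0&-1\end{bmatrix},\quad B=\begin{bmatrix}0\\1\end{bmatrix}.
\]
The single PLE requires $\gamma>2$ here, whereas the nested PLEs give, for all $\gamma>0$,
\[
X=(\gamma+1)\begin{bmatrix}\gamma^2+\gamma&-\gamma\\-\gamma&2\end{bmatrix},\quad
P=2\gamma\begin{bmatrix}7\gamma^2+6\gamma+1&2\gamma+1\\2\gamma+1&2\end{bmatrix}.
\]
One finds $\tr(P^{-1}Q)=4\gamma+2$, $c_1=14$ and $c_2=3+\sqrt5$.
Since $\det(P)=4\gamma^2(10\gamma^2+8\gamma+1)$, we have $\tr(H)=4\gamma(\det P)'/\det P<16$, so $\dc\le16$.
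For $\gamma_0=1/4$, the matrix $2n\gamma_0P(\gamma_0)$ has trace $79/32<4$, and hence $\mathscr{E}(\gamma_0)$ contains the unit disk.
The feedback \eqref{control} therefore solves Problem \ref{prob1} on the unit disk for every $T>20$.

\section{Conclusion}

We have given a self-contained proof of the semi-global exact prescribed-time stabilization theorem of Xie and Zhou, and of the properties of their nested PLEs.
A trace identity replaces the asymptotic analysis in canonical coordinates.
It also shows that the constant in the two-sided Lyapunov inequality can be taken to depend only on the order of the system.

\section*{Appendix}

\subsection*{A: The Proof of Lemma \ref{lm1}}

(a) Integrating the derivative of $\mathrm{e}^{M^{\T}t}N\mathrm{e}^{Mt}$ shows that the integral is a solution.
The linear map $Z\mapsto M^{\T}Z+ZM$ is thus onto, and hence one-to-one.
Positivity is clear if $N>0$.
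If $N=BB^{\T}$, then $Z\ge0$, and $v^{\T}Zv=0$ forces $B^{\T}\mathrm{e}^{Mt}v\equiv0$, so $v=0$ by controllability.

(b) The largest eigenvalue of $P^{-\frac12}NP^{-\frac12}\ge0$ is at most its trace.

\subsection*{B: The Proof of Theorem \ref{theoP}}

\textbf{\emph{Proof of Item 1}}:
For invertible $X$, equation \eqref{ple0} is equivalent to
$(A-\frac\gamma2I)X^{-1}+X^{-1}(A-\frac\gamma2I)^{\T}=-BB^{\T}$.
By Lemma \ref{lm1}(a), it has exactly one positive definite solution, given by
\begin{equation}
X^{-1}=\int_0^\infty \mathrm{e}^{-\gamma t}\mathrm{e}^{At}BB^{\T}\mathrm{e}^{A^{\T}t}\,\mathrm{d}t. \label{gram}
\end{equation}
Let $F=A+BB^{\T}X$.
The pair $(F,B)$ is controllable, and \eqref{ple0} gives $F=\gamma I-X^{-1}A^{\T}X$, whose eigenvalues are $\gamma-\lambda_i(A)$.
For invertible $Y$, equation \eqref{ple1} is equivalent to
$(F+\frac\gamma2I)Y^{-1}+Y^{-1}(F+\frac\gamma2I)^{\T}=BB^{\T}$.
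Since $-F-\frac\gamma2I$ is Hurwitz, it too has exactly one positive definite solution.
By Cramer's rule, $X$ and $Y$ are rational in $\gamma$, with no poles in $(0,\infty)$.
Finally, \eqref{ple1} gives
\[
A-BB^{\T}P=F-BB^{\T}Y=-\gamma I-Y^{-1}F^{\T}Y,
\]
which proves \eqref{poles}.

\medskip\noindent
\textbf{\emph{Proof of Item 2}}:
Subtracting \eqref{ple0} from \eqref{ple1} yields
\begin{equation}
Q=PBB^{\T}P-A^{\T}P-PA=\gamma P+2\gamma X. \label{ARE}
\end{equation}
The matrix $G=A-BB^{\T}P+\frac\gamma2I$ is Hurwitz by \eqref{poles}, and \eqref{ARE} can be written as
\begin{equation}
G^{\T}P+PG=-(PBB^{\T}P+2\gamma X)<0. \label{GP}
\end{equation}
Hence $P>0$ by Lemma \ref{lm1}(a).

\medskip\noindent
\textbf{\emph{Proof of Item 3}}:
Sum \eqref{poles} over $i$.

\medskip\noindent
\textbf{\emph{Proof of Item 4}}:
By \eqref{ARE}, $Q\ge\gamma P>0$.
By the definition of $Q$ and Item 3,
\[
\tr(P^{-1}Q)=\tr(B^{\T}PB)-2\tr(A)=2n\gamma-2\tr(A)\le2n(\gamma-\phi(A)).
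\]
Lemma \ref{lm1}(b) now gives the upper bound in \eqref{Qbound}.

\medskip\noindent
\textbf{\emph{Proof of Item 5}}:
Here $C$ denotes various positive constants independent of $\gamma$.
Let $\hat A=P^{\frac12}AP^{-\frac12}$.
By \eqref{PBBP} and \eqref{Qbound}, the matrix $\hat A+\hat A^{\T}=P^{-\frac12}(PBB^{\T}P-Q)P^{-\frac12}$ has norm at most $2n(\gamma-\phi(A))$.
Since $\tr(\hat A^2)=\tr(A^2)$,
\[
2\|\hat A\|_{\mathrm{F}}^2=\|\hat A+\hat A^{\T}\|_{\mathrm{F}}^2-2\tr(A^2)\le C(1+\gamma)^2.
\]
Item 3 then gives, for $0\le j<\mc$,
\[
\|P^{\frac12}A^jB\|^2=\|\hat A^jP^{\frac12}B\|^2\le C\gamma(1+\gamma)^{2j}.
\]
As $[B\ AB\ \cdots\ A^{\mc-1}B]$ has a constant right inverse, it follows that
\[
\|P\|\le C\gamma(1+\gamma)^{2\mc-2}.
\]
Thus $P/\gamma^{2\mc-1}$ is bounded as $\gamma\to\infty$, and $P/\gamma$ is bounded as $\gamma\downarrow0$.
Being rational, these matrices converge, so $c_1$ and $c_2$ exist and are finite.
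Item 3 gives $c_2\ge2n/\tr(B^{\T}B)>0$.

To show that $c_1>0$, multiply $\gamma P\le Q$ on both sides by $P^{-1}$:
\begin{equation}
\gamma P^{-1}\le BB^{\T}-AP^{-1}-P^{-1}A^{\T}. \label{dual}
\end{equation}
Taking norms gives $\|P^{-1}\|\le2\|B\|^2/\gamma$ for $\gamma>4\|A\|$.
Write $|z|_*=\|P^{-\frac12}z\|$.
By \eqref{dual} and the Cauchy--Schwarz inequality,
\[
B^{\T}z=0\ \Longrightarrow\ |z|_*\le\frac{2}{\gamma}|A^{\T}z|_*.
\]
By the minimality of $\mc$, there is a constant unit vector $v$ with $B^{\T}(A^{\T})^jv=0$ for $0\le j\le\mc-2$ (any unit vector will do if $\mc=1$).
Applying the implication $\mc-1$ times gives, for $\gamma>4\|A\|$,
\[
\frac{1}{\lambda_{\max}(P)}\le|v|_*^2\le\left(\frac2\gamma\right)^{2\mc-2}|(A^{\T})^{\mc-1}v|_*^2\le\frac{C}{\gamma^{2\mc-1}}.
\]
Hence $c_1>0$.

\medskip\noindent
\textbf{\emph{Proof of Item 6}}:
By \eqref{gram}, $(X^{-1})'\le0$, so $X'\ge0$.
Differentiating \eqref{ARE} gives $G^{\T}P'+P'G=-(P+2X+2\gamma X')$.
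Together with \eqref{GP} and \eqref{PBBP}, this shows that $Z=2n\gamma P'-P$ satisfies
\[
G^{\T}Z+ZG=-(2n\gamma P-PBB^{\T}P)-(4n-2)\gamma X-4n\gamma^2X'<0.
\]
Thus $Z>0$ by Lemma \ref{lm1}(a), which is the first inequality in \eqref{dP}.

In particular, $H>0$.
With $p=\det(P)$, Jacobi's formula $p'/p=\tr(P^{-1}P')$ gives
\[
\lambda_{\max}(H)\le\tr(H)=2n\,\frac{\gamma p'}{p}.
\]
Since $p$ is rational and positive on $(0,\infty)$, the function $\gamma p'/p$ is continuous there.
It has finite limits at $0$ and $\infty$, namely the exponents of the leading terms of $p$ at these points.
It is therefore bounded, and $\dc<\infty$.

It remains to check that $\lambda_{\max}(H)\le\overline{\delta}_{\mathrm{c}}$, which is the bound of Wolkowicz and Styan \cite{ws80}.
Let $h_1\ge\cdots\ge h_n$ be the eigenvalues of $H-\frac1n\tr(H)I$.
They sum to zero, so $h_1^2\le(n-1)\sum_{i\ge2}h_i^2$ by the Cauchy--Schwarz inequality.
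Equivalently,
\[
h_1^2\le\frac{n-1}{n}\sum_{i=1}^nh_i^2=\frac{n-1}{n}\left(\tr(H^2)-\frac{(\tr(H))^2}{n}\right).
\]
Hence $H\le f(\gamma)I\le\dc I$, which completes the proof of \eqref{dP}.

\end{document}
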